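# Tails of the multiple self-intersection local times of planar Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic upper tail and the doubly logarithmic lower tail of the renormalized $k$-fold self-intersection local time of planar Brownian motion, with exact constants, for every $k$. This was known for $k=2$. The upper tail is governed by a Gagliardo–Nirenberg constant, and the lower tail by the minimum of a Laguerre polynomial. We deduce both laws of the iterated logarithm and decide which planar polymer measures with $k$-body interaction exist.

## 1. Introduction

Let $B$ be planar Brownian motion started at $0$, with transition density $p_t$, and let $g=\int_0^\infty e^{-t}p_t\,dt$. Fix a smooth even probability density $f$ supported in the unit disc. Put $f_\varepsilon=\varepsilon^{-2}f(\cdot/\varepsilon)$, $g_\varepsilon=\int gf_\varepsilon$, $\alpha_{1,\varepsilon}(t)=t$, and
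$$\alpha_{j,\varepsilon}(t)=\int_{0<t_1<\dots<t_j<t}\ \prod_{l=2}^j f_\varepsilon(B_{t_l}-B_{t_{l-1}})\,dt_1\cdots dt_j .$$
The renormalized $k$-fold self-intersection local time is
$$\gamma_k(t)=\lim_{\varepsilon\to0}\sum_{j=1}^k\binom{k-1}{j-1}(-g_\varepsilon)^{k-j}\alpha_{j,\varepsilon}(t).\tag{1}$$
The limit exists almost surely, locally uniformly in $t$ [3, 14]. These variables go back to Varadhan [16] for $k=2$, and to Dynkin and Rosen for $k\ge3$; see [8, 11]. They are the coefficients in Le Gall's expansion of the area of the Wiener sausage [11], and the $k$-body terms of the planar Edwards polymer model.

### Previous results

Let $\kappa_k$ be the best constant in the Gagliardo–Nirenberg inequality
$$\int_{\mathbb R^2}\psi^{2k}\le\kappa_k\|\psi\|_2^2\,\|\nabla\psi\|_2^{2k-2}.\tag{2}$$
Varadhan [16] and Le Gall [12] proved exponential integrability of $\gamma_2(1)$. Bass and Chen [1] proved that, for some $L\in(0,\infty)$,
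$$\log\mathbb P(\gamma_2(1)\ge x)\sim-x/\kappa_2,\qquad \log\mathbb P(\gamma_2(1)\le-x)\sim-Le^{2\pi x},$$
together with the two laws of the iterated logarithm. Bass, Chen and Rosen [2] extended this to stable processes and random walks, again for $k=2$.

For higher multiplicities, exact Brownian tails are known when no renormalization is needed, namely for independent paths and in dimension one. See Chen's monograph [5] and the recent work of Park [13]. For $k\ge3$ in the plane, $\gamma_k(1)$ is known to have all moments, but to my knowledge neither tail has been determined. The proofs for $k=2$ split the path into pieces whose cross terms are nonnegative up to deterministic constants. For $k\ge3$ the counterterms are random and this structure is lost.

### New results

Fix $k\ge2$ and real numbers $c_1,\dots,c_{k-1}$, and set
$$\Gamma=\gamma_k(1)+\sum_{j<k}c_j\gamma_j(1).$$
This covers the other usual conventions, which add a constant to $g_\varepsilon$. Define
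$$\Theta_k=\frac12\Big(\frac{k!}{\kappa_k}\Big)^{\frac1{k-1}},\qquad q_k(u)=\sum_{j=1}^k\binom{k-1}{j-1}(-1)^{k-j}\frac{u^{j-1}}{j!},\qquad m_k=-\min_{u\ge0}q_k(u).$$
Here $q_k=(-1)^{k-1}L^{(1)}_{k-1}/k$ is a Laguerre polynomial. Its zeros are simple and positive, so $m_k>0$. For example, $m_2=1$, $m_3=\frac12$ and $m_4=1$.

**Theorem 1.** $\displaystyle\lim_{x\to\infty}x^{-1/(k-1)}\log\mathbb P(\Gamma\ge x)=-\Theta_k$.

**Theorem 2.** There is $C<\infty$ such that, for all large $h$,
$$\exp(-h^{C}e^{2\pi h})\le\mathbb P(\Gamma\le-m_kh^{k-1})\le\exp(-h^{-C}e^{2\pi h}).$$
In particular, $\log\big(-\log\mathbb P(\Gamma\le-x)\big)\sim2\pi(x/m_k)^{1/(k-1)}$.

**Corollary 3.** Let $k\ge3$ and $\lambda_k\ne0$. The polymer partition function $\mathbb E\exp(-\sum_{j\le k}\lambda_j\gamma_j(1))$ is finite if and only if $\lambda_k>0$. Moreover,
$$\log\mathbb Ee^{-\lambda\Gamma}\sim m_k\lambda\Big(\frac{\log\lambda}{2\pi}\Big)^{k-1}\qquad(\lambda\to\infty).$$

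Let $\Gamma(t)/t$ denote the variable $\Gamma$ computed from the path $s\mapsto t^{-1/2}B_{ts}$. Formula (5) below gives a continuous version.

**Theorem 4.** Almost surely,
$$\limsup_{t\to\infty}\frac{\Gamma(t)}{t(\log\log t)^{k-1}}=\frac{2^{k-1}\kappa_k}{k!},\qquad\liminf_{t\to\infty}\frac{\Gamma(t)}{t(\log\log\log t)^{k-1}}=-\frac{m_k}{(2\pi)^{k-1}}.$$

The new cases are $k\ge3$. For $k=2$ the constants agree with [1], whose lower-tail estimate is finer than Theorem 2. I do not determine the correct power of $h$ in Theorem 2.

### Method

The starting point is the idea Rosen used in [15], following [14], to prove differentiability of renormalized intersection local times on the line. At an exponential time, a moment is a sum over words of products of Green functions. The singular factors come from immediate repetitions of a letter, and the counterterms turn these repetitions into difference operators.

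Rosen needs this cancellation for each fixed moment, in order to apply Kolmogorov's lemma. We carry it out uniformly in the order of the moment (Proposition 7). It then yields approximations that remain accurate on the rare events in both tails. For the lower tail we combine it with circle local times, as in Le Gall [11], and with an excursion decoupling of the kind used in [6].

## 2. Preliminaries

Constants $c,C$ depend only on $k$, $f$ and the $c_j$. We write $x^\pm=\max(\pm x,0)$, $H_t=\frac1{2\pi}\log t$ and $\ell_r=\frac1\pi\log\frac1r$.

The function $g(x)=\pi^{-1}K_0(\sqrt2|x|)$ is radially decreasing, and $g(r)$ denotes its value at radius $r$. It satisfies $\int g^2=\frac1{2\pi}$, $g(r)=\ell_r+\text{const}+o(1)$ as $r\to0$, and
$$g(x)\le C\Big(1+\log^+\frac1{|x|}\Big)e^{-|x|},\qquad|\nabla g(x)|\le\frac{Ce^{-|x|}}{|x|},\qquad|\nabla\log g(x)|\le C\Big(1+\frac1{|x|}\Big).\tag{3}$$

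**Pascal matrices.** Let $M(h)$ be the lower triangular $k\times k$ matrix with entries $M(h)_{jb}=\binom{j-1}{b-1}h^{j-b}$. The binomial theorem gives $M(h)M(h')=M(h+h')$. For $h>0$ and $v\ge0$ put
$$Q(v;h)=\sum_jM(-h)_{kj}\frac{v^j}{j!}=h^{k-1}v\,q_k(v/h)\ \ge\ -m_kh^{k-1}v.\tag{4}$$

**Scaling.** Replacing $B$ by $s^{-1/2}B_{s\,\cdot}$ replaces $\alpha_{j,\varepsilon}(t)$ by $s^{-1}\alpha_{j,\varepsilon\sqrt s}(st)$. Also $g_\varepsilon=g_{\varepsilon\sqrt s}+H_s+o(1)$. Hence, with $\mathbf c=(c_1,\dots,c_{k-1},1)$ and $\gamma=(\gamma_1,\dots,\gamma_k)$,
$$\Gamma(t)=\mathbf c\cdot M(-H_t)\gamma(t),\qquad(\Gamma(st))_{t>0}\overset d=(s\Gamma(t))_{t>0}.\tag{5}$$

**Circle local times.** Let $\sigma_\varepsilon$ be the uniform probability measure on the circle of radius $\varepsilon$ about $0$. Let $L^x_\varepsilon(t)$ be a jointly measurable version of the continuous additive functional whose Revuz measure is $\sigma_\varepsilon$ translated by $x$. For each $t$ we have $\int L^x_\varepsilon(t)\,dx=t$ almost surely. For $\varepsilon\le\frac12$, the potential $g*\sigma_\varepsilon$ is at most $\ell_\varepsilon+C$ everywhere. On the circle it equals a constant $\bar g_\varepsilon=\ell_\varepsilon+O(1)$.

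**Kac's formula** [10]. Let $\zeta$ be an independent exponential time of mean one. For positive continuous additive functionals $A^p$ with Revuz measures $\mu_p$,
$$\mathbb E\int_{t_1<\dots<t_N<\zeta}\prod_pdA^p_{t_p}=\int\prod_{p=1}^Ng(w_p-w_{p-1})\,\mu_p(dw_p),\qquad w_0=B_0.$$
Conditioning on $B_\zeta=y$ inserts the factor $g(y-w_N)/g(y-w_0)$. If $\zeta$ is replaced by the exit time of a disc, then $g$ is replaced by the Green function of the disc.

The next lemma is used in both halves of Theorem 2.

**Lemma 5.** Let $h,H>0$, and let $\xi_1,\dots,\xi_N\ge0$ be independent with $\mathbb E\xi_i^j/j!=\phi_ih^{j-1}$ for $1\le j\le k$. Put $v=\sum\phi_i$ and $\phi=\max\phi_i$. Then
$$\Big|\mathbb E\,Q\Big(\sum_i\xi_i;h+H\Big)-Q(v;H)\Big|\le C\phi v(H+v)^{k-2}.$$
If the hypothesis holds only up to factors $1+O(\delta)$, where $\delta\le1$, the error increases by at most $C\delta v(h+H+v)^{k-1}$.

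*Proof.* Let $e_b$ be the $b$-th elementary symmetric polynomial in the $\phi_i$. There are $\binom{j-1}{b-1}$ compositions of $j$ into $b$ parts, so $\mathbb E(\sum\xi_i)^j/j!=\sum_bM(h)_{jb}e_b$. The expectation in the lemma therefore equals $\sum_bM(-H)_{kb}e_b$. Now use $e_1=v$, and $0\le v^b-b!\,e_b\le\binom b2\phi v^{b-1}$ for $b\ge2$. For the last assertion, the formula for the $j$-th moment holds up to a factor $1+O(\delta)$. ∎

## 3. Rosen's cancellation, uniformly in the moment

We use three regularizations $X_\varepsilon=(X_{j,\varepsilon})_{j\le k}$, with $0<\varepsilon\le\frac12$:

- *chain:* $X_{j,\varepsilon}(t)=\alpha_{j,\varepsilon}(t)$;
- *bump:* $X_{j,\varepsilon}(t)=\frac1{j!}\int\big(\int_0^tf_\varepsilon(B_s-z)\,ds\big)^jdz$;
- *circle:* $X_{j,\varepsilon}(t)=\frac1{j!}\int L^z_\varepsilon(t)^jdz$.

To $X_{j,\varepsilon}$ we attach a probability law $\pi_j$ on offsets $(a_1,\dots,a_j)$ with $|a_l|\le k\varepsilon$. For the chain, $a_1=0$ and the increments are independent with density $f_\varepsilon$. For the bump and the circle, the $a_l$ are independent with laws $f_\varepsilon\,dx$ and $\sigma_\varepsilon$ respectively.

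Let $X^1,\dots,X^n$ be variables of these kinds, of orders $j_1,\dots,j_n$ and with offset laws $\pi^1,\dots,\pi^n$. Ordering the time variables and using the Markov property or Kac's formula gives, as in [15, Lemma 2],
$$\mathbb E\prod_{i=1}^nX^i(\zeta)=\sum_s\int\prod_pg(w_p-w_{p-1})\prod_i\pi^i(da^i)\,dz_i.\tag{6}$$
Here $s$ runs over words in which the letter $i$ occurs $j_i$ times. We set $w_0=0$, and $w_p=z_i+a^i_l$ if position $p$ holds the $l$-th occurrence of $i$.

Call a word *reduced* if adjacent letters differ. Collapse each maximal run of equal letters in $s$. This identifies $s$ with a reduced word, in which $i$ occurs $b_i$ times, together with a composition of each $j_i$ into $b_i$ parts. A factor of (6) inside a run equals $g(a^i_l-a^i_{l-1})$ and does not involve $z$. The other factors involve only the first and last offsets of the runs.

For a composition of $j$ into $b$ runs, weight $\pi_j$ by the factors inside the runs, and push this measure forward to the $2b$ first and last offsets. Let $\nu_{j,b}$ be the sum of these measures over all compositions, with $\nu_{j,b}=0$ for $b>j$. Then
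$$\mathbb E\prod_iX^i(\zeta)=\sum_{s\text{ reduced}}\int\prod_pg\big(z_{s_p}-z_{s_{p-1}}+a_p^{\rm first}-a_{p-1}^{\rm last}\big)\prod_id\nu^i_{j_i,b_i}\,dz_i,\tag{7}$$
where $s_0=0$ and $z_0=a_0^{\rm last}=0$.

Let $A_{jb}$ be the total mass of $\nu_{j,b}$. The matrix $A$ is lower triangular with unit diagonal. The entries of $A$ and of $A^{-1}$ are at most $C\log^C(1/\varepsilon)$ in absolute value. For the chain $A=M(g_\varepsilon)$, and for the circle $A=M(\bar g_\varepsilon)$. In all three cases define
$$R_\varepsilon(t)=A^{-1}X_\varepsilon(t).$$
For the chain this is the approximation in (1).

For a function $u$ on $\mathbb R^2$ put $\|u\|_*=\sum_{m\in\mathbb Z^2}\|u\|_{L^{2k}(m+[-1,1]^2)}$.

**Lemma 6.** Consider a connected loopless multigraph on $\{0,\dots,n\}$ with degrees at most $2k$ and oriented edges $e=(e^-,e^+)$. With $z_0=0$,
$$\int\prod_e|u_e(z_{e^+}-z_{e^-})|\,dz_1\cdots dz_n\le\prod_e\|u_e\|_*.$$

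*Proof.* Finner's inequality [9] states that $\int\prod|F_e|\le\prod\|F_e\|_{2k}$ on a product of probability spaces, provided each coordinate occurs in at most $2k$ of the functions $F_e$. So the integral over $\prod_i(m_i+[0,1)^2)$ is at most $\prod_ed_e(m_{e^+}-m_{e^-})$, where $d_e(m)=\|u_e\|_{L^{2k}(m+[-1,1]^2)}$ and $m_0=0$. Choose a spanning tree and bound $d_e$ by $\|u_e\|_*$ for edges outside it. Then sum over the $m_i$, starting from the leaves. ∎

Translation changes $\|\cdot\|_*$ by at most a constant factor. By (3),
$$|g(r)-g(r')|\le Ce^{-r}\log(1+|y|/r)\le Ce^{-r}(|y|/r)^{1/(2k)}\qquad(r\le r'\le r+|y|).$$
Since $|x|^{-1}$ is locally integrable, we obtain
$$\|g\|_*<\infty,\qquad\|g(\cdot+y)-g\|_*\le C|y|^{1/(2k)}.\tag{8}$$

**Proposition 7.** Put $a=1/(6k^2)$. For each of the three regularizations, all $j\le k$, all $\varepsilon\le\frac12$ and all even $n$,
$$\|\gamma_j(\zeta)-R_{j,\varepsilon}(\zeta)\|_n\le Cn^j\varepsilon^a.$$

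*Proof.* Let $\Delta=R_{j,\varepsilon}(\zeta)-R^{\rm chain}_{j,\varepsilon/2}(\zeta)$. By multilinearity, $\mathbb E\Delta^n$ is given by (7) with $\nu^i_{j_i,b_i}$ replaced by signed measures $\mu_{b_i}$, where $1\le b_i\le j$. Each $\mu_b$ has total variation at most $C\log^C(1/\varepsilon)$. Both terms of $\Delta$ contribute total mass $(A^{-1}A)_{jb}=\delta_{jb}$. Hence *every $\mu_b$ has total mass zero*.

Fix a reduced word and join $s_{p-1}$ to $s_p$ for each $p$. The resulting graph satisfies the hypotheses of Lemma 6. Greedily choose a set $I\subset\{1,\dots,n\}$ of pairwise nonadjacent vertices with $|I|\ge n/(2k+1)$.

For $i\in I$ let $F_i$ be the product of the factors on the edges at $i$. The offsets of $i$ occur only in $F_i$, and no edge belongs to two of the $F_i$. Since $\mu_{b_i}$ has mass zero, we may replace each $F_i$ by $F_i-F_i^0$, where $F_i^0$ is obtained by setting the offsets of $i$ to zero. All these integrals converge absolutely by Lemma 6.

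Telescoping writes $F_i-F_i^0$ as a sum of at most $2k$ products. In each product, one factor is a translate of $g(\cdot+y)-g$ with $|y|\le k\varepsilon$, and the others are translates of $g$. By Lemma 6 and (8), the word contributes at most
$$\big(C\log^C(1/\varepsilon)\big)^n\,\varepsilon^{n/(2k(2k+1))}\le(C\varepsilon^a)^n.$$
There are at most $2n^{nj}$ words of length at most $nj$. Thus $\|\Delta\|_n\le Cn^j\varepsilon^a$. Apply this again to the chain at scales $\varepsilon/2,\varepsilon/4,\dots$, sum the bounds, and use (1). ∎

## 4. Proof of Theorem 1

We use the bump regularization. Let $\mu_t=t^{-1}\int_0^t\delta_{B_s}ds$ and $\Phi_\varepsilon(\mu)=\frac1{k!}\int(f_\varepsilon*\mu)^k$. The functional $\Phi_\varepsilon$ is weakly continuous. We have $X_{k,\varepsilon}(t)=t^k\Phi_\varepsilon(\mu_t)$, and $X_{j,\varepsilon}(t)\le C_\varepsilon t^j$ for all $j$.

Fix $\varepsilon$ and let $n$ be even. The density of $\zeta$ is at least $e^{-2n}$ on $[n,n+1]$. Apply Proposition 7 to $\sum_jn^{-j}|\gamma_j-R_{j,\varepsilon}|$. It follows that there is a deterministic $t_n\in[n,n+1]$ such that
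$$\|\gamma_j(t_n)-R_{j,\varepsilon}(t_n)\|_n\le Cn^j\varepsilon^a\qquad(j\le k).$$
In (5), the terms with $j<k$ then have norm at most $C_\varepsilon n^{k-1}\log^kn$. So for $\delta>0$ and all large even $n$, Markov's inequality gives
$$\mathbb P\big(|t_n^{-k}\Gamma(t_n)-\Phi_\varepsilon(\mu_{t_n})|>\delta\big)\le(C\varepsilon^a/\delta)^n.\tag{9}$$

We use the Donsker–Varadhan theorem [7]. It gives the large deviation lower bound for $\mu_t$ on weakly open sets, with speed $t$ and rate $\frac12\|\nabla\psi\|_2^2$ at $\psi^2dx$. On a torus it also gives the upper bound on closed sets. By dilation,
$$\inf\Big\{\tfrac12\|\nabla\psi\|_2^2:\ \|\psi\|_2=1,\ \int\psi^{2k}>k!\,y\Big\}=\Theta_ky^{1/(k-1)}.$$
Since $f_\varepsilon*\psi^2\to\psi^2$ in $L^k$, it follows that
$$\liminf_{\varepsilon\to0}\liminf_{t\to\infty}\frac1t\log\mathbb P(\Phi_\varepsilon(\mu_t)>y)\ge-\Theta_ky^{1/(k-1)}.\tag{10}$$
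We claim that, for each $\varepsilon$,
$$\limsup_{t\to\infty}\frac1t\log\mathbb P(\Phi_\varepsilon(\mu_t)\ge y)\le-\Theta_ky^{1/(k-1)}.\tag{11}$$

To prove this, use the standard folding of the path onto a torus of side $R$, which can only increase $\Phi_\varepsilon$. By the torus upper bound and Young's inequality, it suffices to bound $\|\nabla\psi\|_2$ from below when $\|\psi\|_2=1$ and $\int\psi^{2k}\ge k!\,y$ on the torus.

Take $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$. Apply (2) to $\chi((\cdot-x)/R)\psi$ and average over $x\in[0,R)^2$. This gives
$$k!\,y\int\chi^{2k}\le\kappa_k\big(\|\nabla\psi\|_2+\|\nabla\chi\|_\infty/R\big)^{2k-2}.$$
Letting $R\to\infty$ and then $\int\chi^{2k}\to1$ proves (11).

By (5), $\mathbb P(\Gamma(t_n)\ge t_n^k)$ lies between $\mathbb P(\Gamma\ge(n+1)^{k-1})$ and $\mathbb P(\Gamma\ge n^{k-1})$. Combine (9) with (10) at $y=1+\delta$ and with (11) at $y=1-\delta$. Let $n\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. Monotonicity in $x$ completes the proof. ∎

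## 5. The lower tail: reduction to circle local times

In Sections 5–7, $T$ is large and
$$H=H_T,\qquad\varepsilon=T^{-(2k+1)/a},\qquad L^x=L^x_\varepsilon,$$
$$F(v)=Q(v;\bar g_\varepsilon+H),\qquad W(t)=\int F(L^x(t))\,dx.$$
Note that $\bar g_\varepsilon\asymp H$. We shall prove
$$\mathbb P\big(\Gamma\le-m_kH^{k-1}-CH^{k-2}\log H\big)\le\exp(-TH^{-8k}),\tag{12}$$
$$\mathbb P\big(\Gamma\le-m_kH^{k-1}+CH^{k-2}\log H\big)\ge\exp(-TH).\tag{13}$$
Since $T=e^{2\pi H}$, Theorem 2 follows on taking $H=h-C'\log h$ in (12) and $H=h+C'\log h$ in (13), with $C'$ large.

**Lemma 8.** $\displaystyle\int_{T/2}^{2T}\mathbb P\big(|\Gamma(t)^--W(t)^-|>CH^{k-2}t\big)\,dt\le e^{-T^2}$.

*Proof.* Use the circle regularization and put $Z(t)=\mathbf c\cdot M(-H_t-\bar g_\varepsilon)X_\varepsilon(t)$. Take an even $n\in[T^2,T^2+2]$. By Proposition 7 and (5),
$$\int_{T/2}^{2T}\mathbb P(|\Gamma(t)-Z(t)|>1)\,dt\le e^{2T}(CH^kn^k\varepsilon^a)^n\le e^{-T^2}.$$
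On this interval $|H_t-H|\le1$. Also $v(H+v)^{k-1}\le C(F(v)+CH^{k-1}v)$ for $v\ge0$. Comparing the coefficients of $Z$ and $W$ gives
$$|Z(t)-W(t)|\le C\int L^x(t)\,(H+L^x(t))^{k-2}dx\le\frac CH\,W(t)^++CH^{k-2}t.$$
Since $C/H\le1$, this implies $|Z(t)^--W(t)^-|\le CH^{k-2}t$, whichever sign $W(t)$ has. ∎

## 6. Proof of (12)

Put $\theta=H^{-7k}$ and $\rho=\theta^2$. Then $\ell_\rho\asymp\log H$ and $\ell_\varepsilon\asymp H$.

### Step 1: independent excursions

Start Brownian motion at radius $\rho$ and stop it at radius $1$. Let $\xi$ be its local time on the circle of radius $\varepsilon$. The potential of $\sigma_\varepsilon$ in the unit disc is $\ell_{\max(|y|,\varepsilon)}$, so Kac's formula gives
$$\mathbb E\xi^j/j!=\ell_\rho\,\ell_\varepsilon^{\,j-1}\qquad(j\ge1).$$
Thus $\xi$ is exponential with mean $\ell_\varepsilon$ with probability $\ell_\rho/\ell_\varepsilon$, and is zero otherwise.

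Let $\Xi_m$ be a sum of $m$ independent copies of $\xi$, and put $v=\mathbb E\Xi_m=m\ell_\rho$. Lemma 5 and $\bar g_\varepsilon=\ell_\varepsilon+O(1)$ give
$$\mathbb EF(\Xi_m)\ge Q(v;H)-C\ell_\rho\,v(H+v)^{k-2}.$$
The right side is nonnegative for $v\ge C_1H$, if $C_1$ is a large constant. For $v\le C_1H$, (4) shows that it is at least $-v(m_kH^{k-1}+CH^{k-2}\log H)$. Set
$$\Lambda=m_kH^{k-1}+C_2H^{k-2}\log H,\qquad G(v)=F(v)+\Lambda v,$$
with $C_2$ large. Then $\mathbb EG(\Xi_m)\ge1$ for all $m\ge1$. Moreover $G(0)=0$, $\theta G\ge-C\theta H^k\ge-\frac12$, and $G\ge1$ on $[C_3H,\infty)$ for some constant $C_3$.

We claim that
$$\mathbb Ee^{-\theta G(\Xi_m)}\le1\qquad(m\ge0).\tag{14}$$
If $1\le m\le H^2$, then $\|\Xi_m\|_{2k}\le CH^3$, so $\mathbb EG(\Xi_m)^2\le CH^{6k}$. Since $e^{-y}\le1-y+y^2$ for $y\ge-1$, the left side of (14) is at most $1-\theta+C\theta^2H^{6k}\le1$.

If $m>H^2$, then
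$$\mathbb P(\Xi_m\le C_3H)\le e^{C_3H/\ell_\varepsilon}\Big(1-\frac{\ell_\rho}{2\ell_\varepsilon}\Big)^m\le Ce^{-H}.$$
So the left side of (14) is at most $e^{-\theta}+Ce^{-H}\le1$.

### Step 2: decoupling from the exit point

We show that, given the starting and exit points, the law of $\xi$ is at most $1+\theta$ times its unconditional law.

The Poisson kernel of the unit disc, relative to $\sigma_1$, equals $1+O(\rho)$ at points of modulus at most $\rho$. From radius $\rho$, the probability of reaching radius $1$ before radius $\rho/2$ is $p=\log2/\log(2/\rho)$. Subtracting the contribution of paths that first reach radius $\rho/2$ shows that the exit distribution on this event is $(p+O(\rho))\sigma_1$.

Now decompose the excursion according to its number of round trips from radius $\rho$ to radius $\rho/2$ and back. All of $\xi$ is accumulated during these trips. Apply the strong Markov property at the end of the $l$-th trip and sum over $l\ge0$. This shows that the joint law of $\xi$ and the exit point is $1+O(\rho/p)$ times the product of the law of $\xi$ and $\sigma_1$. Since $\rho/p=o(\theta)$, the assertion follows.

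### Step 3: a lattice of discs

Fix $x$ and $t\in[T,2T]$, and put
$$S(x)=\sum_{z\in x+3\mathbb Z^2}G(L^z(t)).$$
An excursion begins when $B$ hits a circle of radius $\rho$ about one of these centres. It ends when $B$ next reaches distance $1$ from that centre. Let $z_i$ be the centre of the $i$-th excursion, and let $\xi_i$ be the increase of $L^{z_i}$ during it. Let $z_0$ be a centre nearest to $0$, and let $J$ be the number of excursions completed by time $t$. Define
$$S_m=\sum_{z\notin\{z_0,z_{m+1}\}}G\Big(\sum_{1\le i\le m,\ z_i=z}\xi_i\Big).$$

Condition on the starting and ending points of all excursions. This fixes the $z_i$. By the strong Markov property the $\xi_i$ become independent, with the laws considered in Step 2. Hence (14) gives
$$\mathbb Ee^{-\theta S_m}\le(1+\theta)^m.$$
On $\{J=m\}$, the sums $S(x)$ and $S_m$ differ in at most two terms, so $-\theta S(x)\le1-\theta S_m$. Also $S(x)$ has at most $J+2$ nonzero terms, so $-\theta S(x)\le J+2$.

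Each excursion lasts at least as long as it takes to move distance $\frac12$. Choose an absolute constant $\lambda$ at which the Laplace transform of this exit time is at most $e^{-2}$. Then $\mathbb P(J\ge m)\le e^{\lambda t-2m}$, and
$$\mathbb Ee^{-\theta S(x)}\le e\sum_{m\le\lambda t}(1+\theta)^m+\sum_{m>\lambda t}e^{2+\lambda t-m}\le Cte^{\lambda\theta t}.$$

Finally, $W(t)+\Lambda t=\int_{[0,3)^2}S(x)\,dx$. Jensen's inequality gives
$$\mathbb E\exp\Big(-\frac\theta9\,(W(t)+\Lambda t)\Big)\le Cte^{\lambda\theta t}.$$
Therefore $\mathbb P\big(W(t)\le-(\Lambda+9\lambda+9)t\big)\le Cte^{-\theta t}$. Integrate over $t\in[T,T+1]$, and use Lemma 8 and $\Gamma(t)/t\overset d=\Gamma$. This proves (12). ∎

## 7. Proof of (13)

We force the path to fill a square with the occupation density that minimizes $q_k$.

### Step 1: the forced path

Choose $u\ge0$ with $q_k(u)=-m_k$, and put $v_0=uH+\log H$. Choose $\eta=\eta(T)\to0$ such that
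$$2\pi v_0\,\eta^2g(\eta)=1.$$
Then $\eta\le v_0^{-1/2}$ and $g(\eta)\asymp\log(1/\eta)\asymp\log v_0$.

Let $D$ be a square of area $(1+o(1))T/v_0$, tiled by squares $D_1,\dots,D_N$ of side $\eta$. Thus $N\le CT\log H$. Order the tiles row by row, in alternating directions. Position $D$ so that the centres $y_i$ satisfy $|y_i-y_{i-1}|=\eta$ for $1\le i\le N$, where $y_0=0$.

Let $\zeta_1,\dots,\zeta_N$ be independent mean-one exponential variables, independent of $B$. Put $\tau=\sum\zeta_i$, $Y_0=0$ and $Y_i=B_{\zeta_1+\dots+\zeta_i}$. The steps of $Y$ have density $g$. So the event $\mathcal E=\{|Y_i-y_i|\le\eta^2\text{ for all }i\}$ satisfies
$$\mathbb P(\mathcal E)\ge\eta^{4N}\ge\exp(-CT\log^2H).\tag{15}$$

Fix $Y$ in $\mathcal E$, and write $\mathbb P_Y,\mathbb E_Y$ for conditioning on $Y$. Under $\mathbb P_Y$ the $N$ pieces of the path are independent. Define
$$\phi_i(x)=\frac{g(x-Y_{i-1})\,g(x-Y_i)}{g(Y_i-Y_{i-1})},\qquad V=\sum_i\phi_i,\qquad\phi=\max_i\phi_i,\qquad r(x)=\min_i|x-Y_i|.$$
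By (3), $g(Y_i-Y_{i-1})=(1+O(\eta))g(\eta)$.

### Step 2: the mean occupation density is nearly flat

We claim that, for $1\le p\le k$,
$$\|\phi\|_p\le C|D|^{1/p}\log v_0,\qquad\|V-v_01_D\|_p\le C|D|^{1/p}\sqrt{v_0},\qquad\int_{D^c}V\le C\eta^{-2}|D|^{1/2}.\tag{16}$$

For the first bound, use $\phi\le Cg(r)^2/g(\eta)$. We have $\int_{\{r\le\eta\}}g(r)^{2p}\le CN\eta^2g(\eta)^{2p}$, and $N\eta^2=|D|$. Where $r(x)>\eta$, we have $g(r(x))\le Cg(\eta)e^{-\operatorname{dist}(x,D)}$. These estimates give the bound.

For the second, put $\omega(z)=|z|^{-3/2}e^{-|z|}$, which is integrable. If $|x-y_i|\ge4\eta$ and $w\in D_i$, then (3) gives
$$|g(\eta)\phi_i(x)-g(x-w)^2|\le C\eta\,\omega(x-w).$$
At most $C$ indices satisfy $|x-y_i|<4\eta$. For these, $v_0\int_{D_i}g(x-w)^2dw\le Cg(\eta)\le C\phi_i(x)$. Averaging over $w\in D_i$ and summing over $i$ yields
$$|V-2\pi v_0\,g^2*1_D|\le C\eta v_0\,\omega*1_D+C\phi.$$
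Now $2\pi g^2$ is a probability density with finite first moment. So $2\pi g^2*1_D-1_D$ is bounded by $1$ in absolute value and has $L^1$ norm at most $C|D|^{1/2}$. The second bound follows, because $\eta v_0\le\sqrt{v_0}$ and $v_0\le|D|^{1/(2k)}$.

The third bound follows by summing $\int_{D^c}\phi_i\le Ce^{-\operatorname{dist}(y_i,D^c)}$ over $i$.

### Step 3: the conditional mean

Put $U=W(\tau)+m_kH^{k-1}\tau$. We show that, for a constant $C_4$,
$$\mathbb E_YU\le K:=C_4TH^{k-2}\log H.\tag{17}$$

Let $L_i^x$ be the contribution of the $i$-th piece to $L^x(\tau)$. Kac's formula gives
$$\frac{\mathbb E_Y(L_i^x)^j}{j!}=\int\frac{g(x+a_1-Y_{i-1})\,g(x+a_j-Y_i)}{g(Y_i-Y_{i-1})}\prod_{l=2}^jg(a_l-a_{l-1})\prod_{l=1}^j\sigma_\varepsilon(da_l).\tag{18}$$
One of $Y_{i-1},Y_i$ is at distance at least $\eta/3$ from the circle about $x$. The corresponding factor is at most $C$ times the denominator, so (18) is at most $CH^j$. The set $\{r<\sqrt\varepsilon\}$ therefore contributes at most $CN\varepsilon(NH)^k=o(1)$ to $\mathbb E_YU$.

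If $r(x)\ge\sqrt\varepsilon$, then (3) shows that (18) equals $(1+O(\sqrt\varepsilon))\phi_i(x)\bar g_\varepsilon^{\,j-1}$. Put $\Pi(v)=Q(v;H)+m_kH^{k-1}v\ge0$. Lemma 5 gives
$$\mathbb E_YU\le\int\Pi(V)+C\int\phi V(H+V)^{k-2}+C\sqrt\varepsilon\int V(H+V)^{k-1}+o(1).$$
By (16), $\|V\|_p\le Cv_0|D|^{1/p}$. Since $v_0\le CH$, Hölder's inequality bounds the second term by $CTH^{k-2}\log H$. The third term is $o(1)$.

The polynomial $y\mapsto y(q_k(y)+m_k)$ vanishes to at least second order at $u$, whether $u>0$ or $u=0$. Hence
$$\Pi(v)\le C\sum_{p=2}^kH^{k-p}|v-uH|^p.$$
Using (16) and $\log H\le v_0\le CH$, we get
$$\int_D\Pi(V)\le CH^{k-2}(v_0+\log^2H)|D|\le CTH^{k-2}\log H.$$
Outside $D$, use $\Pi(v)\le C\sum_{p=1}^kH^{k-p}v^p$. The second bound in (16) handles $p\ge2$, and the third handles $p=1$. Together they give $\int_{D^c}\Pi(V)\le CTH^{k-2}$. This proves (17).

### Step 4: from the mean to a probability

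By (16), $\mathbb E_Y\tau=\int V=(1+o(1))T$. Also
$$\mathbb E_Y\zeta_i^2=\frac{\int_0^\infty s^2e^{-s}p_s(Y_i-Y_{i-1})\,ds}{g(Y_i-Y_{i-1})}\le C.$$
Thus $\mathbb E_Y\tau^2\le CT^2$, and Chebyshev's inequality gives $\mathbb P_Y(\tau\notin[T/2,2T])\le CN/T^2=o(H^{-2})$.

By (4), $U\ge-CH^{k-1}\tau$. So (17) and the Cauchy–Schwarz inequality give
$$K\le\mathbb E_Y(2K-U)^+\le CH^{k-1}T\;\mathbb P_Y(U<2K)^{1/2}.$$
Hence $\mathbb P_Y(U<2K,\ T/2\le\tau\le2T)\ge cH^{-2}$. Combining this with (15),
$$\mathbb P\Big(\frac T2\le\tau\le2T,\ \frac{W(\tau)}\tau\le-m_kH^{k-1}+CH^{k-2}\log H\Big)\ge\exp(-CT\log^2H).$$
Under $\mathbb P$, the time $\tau$ is independent of $B$ and has density at most $1$. By Lemma 8 we may replace $W(\tau)$ by $\Gamma(\tau)$, at the cost of enlarging $C$ and subtracting $e^{-T^2}$. Since $\Gamma(\tau)/\tau\overset d=\Gamma$, this proves (13) and completes the proof of Theorem 2. ∎

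## 8. Consequences

### Proof of Corollary 3

Write $\sum\lambda_j\gamma_j(1)=\lambda_k\Gamma$. Theorem 2 gives finiteness when $\lambda_k>0$. When $\lambda_k<0$, Theorem 1 gives divergence, because $1/(k-1)<1$.

For the asymptotics, put $h_\pm=(1\pm\delta)(\log\lambda)/(2\pi)$. Theorem 2 gives $\mathbb Ee^{-\lambda\Gamma}\ge\exp(\lambda m_kh_-^{k-1}-o(\lambda))$. It also gives
$$\mathbb Ee^{-\lambda\Gamma}\le e^{\lambda m_kh_+^{k-1}}+\sum_{h\in h_++\mathbb N_0}\exp\big(\lambda m_k(h+1)^{k-1}-h^{-C}e^{2\pi h}\big).$$
The sum tends to zero as $\lambda\to\infty$. Now let $\delta\to0$. ∎

### Proof of Theorem 4

Let $\Gamma_\varepsilon(t)=\mathbf c\cdot M(-H_t)R_\varepsilon^{\rm chain}(t)$. On $[1,4]$ this process is Lipschitz with constant $C\varepsilon^{-2k}$. Proposition 7 gives, for even $n$,
$$\int_1^4\mathbb E|\Gamma(t)-\Gamma_\varepsilon(t)|^ndt\le(Cn^k\varepsilon^a)^n.\tag{19}$$
Put $\beta=a/(2k+1)$.

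*The constants are not exceeded.* Let $t\ne t'$ lie in $[1,2]$. By (19) there is $s\in[1,2]$ such that the approximation error has $L^n$ norm at most $Cn^k\varepsilon^a$ at both $st$ and $st'$. Take $\varepsilon=\frac12|t-t'|^{1/(2k+1)}$ and use (5). This gives
$$\|\Gamma(t)-\Gamma(t')\|_n\le Cn^k|t-t'|^\beta.$$
For $n\ge2/\beta$, dyadic chaining bounds the $L^n$ norm of the oscillation of $\Gamma(\cdot)$ on a subinterval of length $d$ by
$$C\sum_{l\ge0}2^{l/n}n^k(d2^{-l})^\beta\le Cn^kd^\beta.$$

Take $n=2\lceil\log j\rceil$ and divide $[2^j,2^{j+1}]$ into $\lceil n^{(k+1)/\beta}\rceil$ equal intervals. By scaling, the probability that $\Gamma(\cdot)$ oscillates by more than $2^j$ on one of them is at most $n^C(C/n)^n$. This is summable in $j$.

Put
$$x_j=\Big(\frac{\log j}{\Theta_k}\Big)^{k-1},\qquad x_j'=m_k\Big(\frac{\log\log j}{2\pi}\Big)^{k-1}.$$
By Theorems 1 and 2, for each $\delta>0$ there is $\delta'>0$ such that, for large $j$,
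$$\mathbb P\big(\Gamma\notin[-(1+\delta)x_j',(1+\delta)x_j]\big)\le j^{-1-\delta'}.$$
The $j$-th block has at most $(\log j)^C$ grid points, and $\Theta_k^{1-k}=2^{k-1}\kappa_k/k!$. The Borel–Cantelli lemma now gives the upper bound on the limsup and the lower bound on the liminf.

*The constants are attained.* Let $0<d<1$ and $\varepsilon=\frac12d^{1/(2k+1)}$. By (19), choose $s\in[1,2]$ with $\|\Gamma(s)-\Gamma_\varepsilon(s)\|_2\le C\varepsilon^a$. Restricting all time integrals in $\Gamma_\varepsilon(s)$ to $[ds,s]$ changes it by at most $C\varepsilon^{-2k}d$. After rescaling, $\Gamma$ is therefore within $Cd^\beta$ in $L^2$ of a function of the increments of $B$ on $[d,1]$.

Take $t_j=(j!)^{2/\beta}$. Applying the preceding statement with $d=t_{j-1}/t_j$ gives independent variables $Z_j$ with $\|\Gamma(t_j)/t_j-Z_j\|_2\le Cj^{-2}$. In particular, $\sum_j\mathbb P(|\Gamma(t_j)/t_j-Z_j|>1)<\infty$. By Theorems 1 and 2, both series
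$$\sum_j\mathbb P\big(Z_j\ge(1-\delta)x_j\big),\qquad\sum_j\mathbb P\big(Z_j\le-(1-\delta)x_j'\big)$$
diverge for every $\delta\in(0,1)$. Since $\log\log t_j\sim\log j$, the two Borel–Cantelli lemmas complete the proof. ∎
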